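\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Hs}{\mathbb H}
\newcommand{\K}{\mathscr K}
\newcommand{\sA}{\mathscr A}
\newcommand{\La}{\mathscr L_a}
\newcommand{\Ba}{\mathscr B^{(a)}}
\newcommand{\Ha}{\mathscr H^{(a)}}
\newcommand{\HK}{\mathscr H_{\mathscr K}}
\newcommand{\Ea}{\mathscr E_a}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal Harnack inequalities]{Optimal Harnack inequalities for nonlocal hypoelliptic equations of H\"ormander type and their extensions}
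\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the Harnack inequality for the extension operator of a hypoelliptic Kolmogorov operator $\K$, for every Bessel parameter $a>-1$, every pair of points and all nonnegative solutions, and we identify the extremals. For $a\ge0$ the constant is strictly smaller than that of Garofalo and Tralli, except on a hypersurface of pairs. For $-1<a<0$ their inequality is false, and we find all the Gaussian coefficients and time exponents which repair it. The best constant persists for solutions in a cylinder of radius $R$, up to a relative error $e^{-cR^2}$ whose order is optimal. As a consequence we obtain a sharp and a scale invariant Harnack inequality for $(-\K)^\sigma$, $0<\sigma<1$, with no restriction on the step or on the drift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

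In \cite{GT} Garofalo and Tralli constructed the fractional powers of the evolution operators
\begin{equation}\label{K0}
\K u\overset{def}{=}\sA u-\p_tu,\qquad \sA u\overset{def}{=}\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle ,
\end{equation}
where $X\in\RN$, and $Q=Q^\star\ge0$ and $B$ are constant real $N\times N$ matrices. They realised $(-\K)^\sigma$, $0<\sigma<1$, as the Dirichlet-to-Neumann map of the extension operator
\begin{equation}\label{La}
\La\overset{def}{=}\K+\Ba,\qquad \Ba=\p_{zz}+\frac az\p_z,\qquad z>0,
\end{equation}
with $a=1-2\sigma$. The purpose of this paper is to find the optimal form of the Harnack inequality for \eqref{La}, with the Neumann condition on $\{z=0\}$, in the whole range $a>-1$.

The class \eqref{K0} contains the heat operator, the Ornstein-Uhlenbeck operator, Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle-\p_t$ from \cite{Kol}, and degenerate operators of arbitrarily high step. Our only assumption is H\"ormander's hypoellipticity condition \cite{Ho},
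\begin{equation}\label{Kt}
\Sigma(t)\overset{def}{=}\int_0^te^{rB}Qe^{rB^\star}dr>0\qquad\text{for every }t>0 .
\end{equation}
For a positive definite matrix $A$ we write $|v|_A^2=\langle A^{-1}v,v\rangle$. The fundamental solution of $\K$ is then
\begin{equation}\label{p}
p(X,Z,t)=\frac{(4\pi)^{-N/2}}{V(t)}\exp\Big(-\frac14|Z-e^{tB}X|^2_{\Sigma(t)}\Big),\qquad V(t)=\sqrt{\det\Sigma(t)}.
\end{equation}
Throughout the paper $\x=(X,z,t)$ and $\x'=(Y,\zeta,s)$ denote points with $z,\zeta\ge0$ and $0<s<t$, and
\[
\HK=\frac{V(t)}{V(s)}\exp\Big(\frac14|Y-e^{(t-s)B}X|^2_{\Sigma(t-s)}\Big).
\]
This is the sharp Harnack constant of $\K$ itself, see \cite{PP,CPP}. In this notation, Theorem 5.4 in \cite{GTfi} states that, if $a\ge0$ and $u$ is generated by the Neumann semigroup of \eqref{La} from a nonnegative datum in $C_0^\infty(\R^{N+1}_+)$, then
\begin{equation}\label{GTh}
u(\x')\le\HK\Big(\frac ts\Big)^{\frac{a+1}2}\exp\Big(\frac{(z-\zeta)^2}{4(t-s)}\Big)u(\x).
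\end{equation}
For $-1<a<0$, which corresponds to $\sigma>1/2$, that theorem only covers $z=\zeta=0$.

When $\sA=\Delta$ the inequality \eqref{GTh} is due to Garofalo \cite{G}. He observed that the underlying Li-Yau estimate breaks down for $a<0$, and asked whether his approach could be adapted to that range. Again for $\sA=\Delta$, but allowing also mixed derivatives in $X$ and $z$, Metafune, Negro and Spina \cite{MNS} have obtained a global Harnack inequality for every $a>-1$ and every positive solution, with unspecified constants in front and in the exponential. Local inequalities for $|a|<1$ go back to Chiarenza and Serapioni \cite{ChS} in the parabolic case. Very recently Nystr\"om \cite{Ny} has proved one for kinetic equations with measurable coefficients and $A_2$ weights, which include the extension of Kolmogorov's operator. None of the last three works concerns best constants, or the general class \eqref{K0}.

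Our main result, Theorem \ref{T:main}, is that for every $a>-1$ all nonnegative solutions in a strip satisfy
\begin{equation}\label{Ha}
u(\x')\le\Ha u(\x),\qquad \Ha\overset{def}{=}\HK\Big(\frac ts\Big)^{\frac{a+1}2}e^{\Ea},
\end{equation}
where
\begin{equation}\label{Ea}
\Ea=\frac{z^2}{4t}-\frac{\zeta^2}{4s}+\max_{\xi\ge0}\left\{\log\frac{\Lambda(\zeta\xi/2s)}{\Lambda(z\xi/2t)}-\frac{t-s}{4st}\,\xi^2\right\},
\end{equation}
and $\Lambda$ is the normalised Bessel function in \eqref{prod} below. At \emph{every} pair of points the constant is attained, by a solution which is unique up to a factor. For $a\ge0$ it is strictly smaller than the one in \eqref{GTh}, unless $\zeta/s=z/t$. For $a<0$ it shows that \eqref{GTh} fails, even if one inserts an arbitrary function of $s$ and $t$. Moreover, the estimate is local. In Theorem \ref{T:local} we prove that it holds with the constant $(1+e^{-cR^2})\Ha$ for solutions which are only defined in a cylinder of radius $R$, and that an error of this order does occur.

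We now describe how the paper is organised. Section \ref{sec2} gathers the facts that we need about the fundamental solution of \eqref{La}. In Section \ref{sec3} we prove our main tool, Proposition \ref{P:key}, which transfers a bound for the quotient of two fundamental solutions to local solutions, with an explicit loss. Section \ref{sec4} contains the two theorems just described and a scale invariant form of the second one. In Section \ref{sec5} we prove a nonlinear Li-Yau inequality valid for all $a>-1$, and we determine exactly how the exponents in \eqref{GTh} must be changed when $a<0$. This answers the question in \cite{G}. In Section \ref{sec6} we derive the Harnack inequalities for $(-\K)^\sigma$.

\section{The Bessel quotient and the Neumann fundamental solution}\label{sec2}

In this section we recall some properties of Bessel functions, fix the notion of solution, and compare fundamental solutions with different poles. Henceforth $a>-1$.

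\subsection{The Bessel quotient}
Let $\nu=\frac{a-1}2>-1$, and let $j_1<j_2<\dots$ be the positive zeros of $J_\nu$. By the classical product formula \cite[\S15.25, \S15.41]{W},
\begin{equation}\label{prod}
\Lambda(w)\overset{def}{=}\Gamma(\nu+1)\Big(\frac2w\Big)^\nu I_\nu(w)=\prod_{k\ge1}\Big(1+\frac{w^2}{j_k^2}\Big),\qquad \sum_{k\ge1}\frac1{j_k^2}=\frac1{2(a+1)}.
\end{equation}
The function $\Lambda$ is even and entire, and it solves $\Lambda''+\frac aw\Lambda'=\Lambda$. Hence the Bessel quotient $y=\Lambda'/\Lambda=I_{\nu+1}/I_\nu$ satisfies
\begin{equation}\label{y}
y(w)=\sum_{k\ge1}\frac{2w}{w^2+j_k^2},\qquad y'=1-y^2-\frac aw\,y .
\end{equation}
The asymptotic expansion of $I_\nu$ in \cite[\S7.23]{W} gives
\begin{equation}\label{asy}
\Lambda(w)\asymp(1+w)^{-\frac a2}e^w\quad(w\ge0),\qquad y(w)=1-\frac a{2w}+O(w^{-2})\quad(w\to\infty).
\end{equation}
We set $M_a=\sup_{w>0}y(w)$. By \eqref{asy} this number is finite, and $M_a>1$ if $a<0$. If $a\ge0$, then $y<1$ by Soni's inequality (see \cite{G}), and so $M_a=1$.

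\subsection{Solutions of the Neumann problem}
We let $\Hs=\RN\times[0,\infty)$, with generic point $\eta=(Z,\xi)$ and measure $d\omega=\xi^adZd\xi$. A function on a relatively open subset of $\Hs\times\R$ will be called \emph{smooth} if its even extension in $\xi$ is $C^\infty$. The formal adjoint of $\La$ with respect to $d\omega\,d\tau$ is $\La^\star=\K^\star+\Ba$, where
\[
\K^\star\psi=\tr(Q\nabla^2\psi)-\langle BZ,\nabla\psi\rangle-(\tr B)\psi+\p_\tau\psi .
\]

\begin{definition}\label{D:sol}
Let $\mathscr O\subset\Hs\times\R$ be relatively open. A \emph{solution} in $\mathscr O$ is a function $u\in C(\mathscr O)$ such that $\iint u\,\La^\star\psi\,d\omega d\tau=0$ for every smooth $\psi$ with compact support in $\mathscr O$.
\end{definition}

Integrating by parts one sees that this includes every $u\in C(\mathscr O)$ which solves $\La u=0$ classically for $z>0$, and for which $z^a\p_zu\to0$ locally uniformly as $z\to0^+$. In particular, it includes the solutions considered in \cite{GTfi}.

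The Neumann heat kernel of $\Ba$ is
\begin{equation}\label{pa}
p^{(a)}(z,\xi,t)=\frac{t^{-\frac{a+1}2}}{2^a\Gamma(\frac{a+1}2)}\,\Lambda\Big(\frac{z\xi}{2t}\Big)e^{-\frac{z^2+\xi^2}{4t}}.
\end{equation}
We define
\[
G_{\x}(\eta,\tau)=p(X,Z,t-\tau)\,p^{(a)}(z,\xi,t-\tau)\quad\text{if }\tau<t,\qquad G_\x(\eta,\tau)=0\quad\text{if }\tau\ge t.
\]
This is the Neumann fundamental solution, see \cite[Propositions 3.5 and 3.6]{GT}. For $\tau<t$ it is smooth and positive, it is a solution as a function of $\x$, and as a function of $(\eta,\tau)$ it satisfies
\begin{equation}\label{mass}
\La^\star G_\x=0,\qquad\int_\Hs G_\x(\cdot,\tau)\,d\omega=1 .
\end{equation}

\subsection{Gaussian estimates}

\begin{lemma}\label{L:gauss}
The function $G_\x$ is continuous away from $\x$, and $G_\x(\cdot,\tau)\,\omega$ converges weakly to the Dirac mass at $(X,z)$ as $\tau\to t^-$. Furthermore, given a compact set $\mathscr C$ of pairs $(\x',\x)$ with $0<s<t$, there exist $R_0,c_0>0$ such that for every pair in $\mathscr C$:
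\begin{itemize}
\item[(i)] $G_\x(\eta,\tau)\le e^{-c_0|\eta|^2}$ if $|\eta|\ge R_0$ and $0\le\tau<t$;
\item[(ii)] $G_{\x'}(\eta,\tau)\le e^{-c_0|\eta|^2}G_\x(\eta,\tau)$ if $|\eta|\ge R_0$ and $0\le\tau<s$;
\item[(iii)] $G_\x(\eta,\tau)\ge c_0$ if $|\eta|\le R_0$ and $0\le\tau\le s$.
\end{itemize}
The constants are uniform when $B$ varies in a compact set of matrices satisfying \eqref{Kt}.
\end{lemma}

\begin{proof}
Let $T$ be an upper bound for the times in $\mathscr C$. All constants below have the stated uniformity. We first note that
\begin{equation}\label{Sig}
c\,r^{2N-1}I\le\Sigma(r)\le C\,r\,I,\qquad0<r\le T .
\end{equation}
The upper bound is clear. For a unit vector $v$, the number $\langle\Sigma(r)v,v\rangle^{1/2}$ is the $L^2(0,r)$ norm of $\tau\mapsto Q^{1/2}e^{\tau B^\star}v$. By \eqref{Kt}, the Cayley-Hamilton theorem and compactness, $\max_{0\le j<N}|Q^{1/2}(B^\star)^jv|\ge c$. By scaling and the equivalence of norms on polynomials, the Taylor polynomial of degree $N-1$ of this function has norm at least $cr^{N-1/2}$ for $r\le1$. The remainder has norm at most $Cr^{N+1/2}$. This gives the lower bound for small $r$, and for the remaining $r$ it follows from the monotonicity of $\Sigma$.

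Let $S(r)=\operatorname{diag}(\Sigma(r),r)$ and $\eta_\x(r)=(e^{rB}X,z)$. From \eqref{p}, \eqref{pa} and \eqref{asy},
\begin{equation}\label{two}
G_\x(\eta,t-r)\asymp\frac{r^{-\frac{a+1}2}}{V(r)}\Big(1+\frac{z\xi}{2r}\Big)^{-\frac a2}\exp\Big(-\frac14|\eta-\eta_\x(r)|^2_{S(r)}\Big).
\end{equation}
By \eqref{Sig} the right-hand side is at most $C\big(\frac{1+|\eta|}r\big)^ke^{-c|\eta-\eta_\x(r)|^2/r}$ for some $k$. Together with \eqref{mass}, this proves the first sentence of the lemma. For large $|\eta|$ we have $|\eta-\eta_\x(r)|\ge|\eta|/2$, and the bound becomes
\begin{equation}\label{tail}
C\Big(\frac{|\eta|^2}r\Big)^ke^{-c|\eta|^2/r}\le C'e^{-c|\eta|^2/(2T)}.
\end{equation}
This proves (i).

For (ii) let $r=s-\tau$ and $d=t-s$. Since
\begin{equation}\label{add}
\Sigma(r+d)=\Sigma(r)+e^{rB}\Sigma(d)e^{rB^\star},
\end{equation}
we have $S(r+d)\ge S(r)+cI\ge q^2S(r)$ for some $q>1$. With $n=|\eta-\eta_{\x'}(r)|_{S(r)}$, the triangle inequality gives $|\eta-\eta_\x(r+d)|_{S(r+d)}\le n/q+C$. Thus \eqref{two} yields
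\[
\frac{G_{\x'}(\eta,\tau)}{G_\x(\eta,\tau)}\le C\Big(\frac{1+|\eta|}r\Big)^ke^{-\frac14(n^2-(n/q+C)^2)}\le C'\Big(\frac{1+|\eta|}r\Big)^ke^{-cn^2}.
\]
For large $|\eta|$ we have $n^2\ge c|\eta|^2/r$, and we conclude as in \eqref{tail}. Once $R_0$ is fixed, (iii) follows from \eqref{two} after decreasing $c_0$, because $t-\tau\ge d$.
\end{proof}

\section{A comparison principle on the level sets of the fundamental solution}\label{sec3}

Widder's theorem \cite{Wi} reduces Harnack estimates for positive temperatures in a strip to estimates for the heat kernel. This classical idea, for which see also \cite{WZ,DS,MNS}, requires solutions defined in the whole space. Local solutions of $\K u=0$ were instead studied in \cite{GL,LP} through mean value formulas on the level sets of the fundamental solution, a method which does not produce sharp constants. In this section we combine the two points of view. We test the equation against a function with a positive pole at $\x$ and a negative pole at $\x'$, supported in a level set of $G_\x$. It is built by the usual gluing of subsolutions from potential theory.

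We set $h(\tau)=e^{\tau\tr B}$, so that $\La^\star h=0$. For $\ve>0$ we fix a convex $\Phi_\ve\in C^\infty(\R)$ such that $\Phi_\ve(r)=0$ for $r\le0$, and $\Phi_\ve(r)=r-\ve$ for $r\ge2\ve$. Then $(r-\ve)_+\le\Phi_\ve(r)\le r_+$. If $W$ is smooth and $\La^\star(hW)=0$, the chain rule gives
\begin{equation}\label{convex}
\La^\star\big(h\Phi_\ve(W)\big)=h\,\Phi_\ve''(W)\big(\langle Q\nabla_ZW,\nabla_ZW\rangle+(\p_\xi W)^2\big)\ge0 .
\end{equation}

\begin{lemma}\label{L:mono}
Let $u\ge0$ be a solution in $\mathscr O$, and let $I$ be an open interval. Suppose that $\psi$ is smooth in $\Hs\times I$, vanishes outside a compact subset of $\mathscr O$, and satisfies $\La^\star\psi\ge0$. Then $J(\tau)=\int_\Hs(u\psi)(\cdot,\tau)\,d\omega$ is nondecreasing in $I$.
\end{lemma}

\begin{proof}
For $0\le\chi\in C_0^\infty(I)$, the test function $\chi\psi$ gives $-\int\chi'J\,d\tau=\iint\chi\,u\,\La^\star\psi\,d\omega d\tau\ge0$. Since $J$ is continuous, the claim follows.
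\end{proof}

Given $\x'$, $\x$, a time $\tau_0\in[0,s)$ and numbers $H,\delta>0$, we define
\begin{align*}
E&=\{(\eta,\tau)\mid\tau_0\le\tau<s,\ G_{\x'}\ge HG_\x\},\qquad\delta_0=\inf_E\frac{G_\x}h,\\
\Omega_\delta&=\{(\eta,\tau)\mid\tau_0\le\tau<t,\ G_\x\ge\delta h\}\cup\{\x\}.
\end{align*}
By Lemma \ref{L:gauss} the set $\Omega_\delta$ is compact and $E$ is bounded, so that $\delta_0>0$. Moreover $\x'\in\overline E$, since near $\x'$ the function $G_\x$ is bounded and $G_{\x'}$ is not. Hence $E\cup\{\x'\}\subset\Omega_\delta$ when $\delta<\delta_0$.

\begin{proposition}\label{P:key}
Let $H>0$ and $0<\delta<\delta_0$. If $u\ge0$ is a solution in a neighbourhood of $\Omega_\delta$, then
\begin{equation}\label{key}
u(\x')\le\frac H{1-\delta/\delta_0}\,u(\x)+\int_\Hs\big((G_{\x'}-HG_\x)_+\,u\big)(\cdot,\tau_0)\,d\omega .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\la>H/(1-\delta/\delta_0)$, and define $\ve>0$ by $3\ve=\la(\delta_0-\delta)-H\delta_0$. On $\Hs\times[\tau_0,t)$ we set
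\[
g=\frac{G_\x}h,\qquad\tilde g=\frac{G_{\x'}}h,\qquad W=\la(g-\delta)-\tilde g,
\]
and
\[
\psi=\begin{cases}h\,(W-\ve)&\text{in }E,\\ h\,\Phi_\ve(W)&\text{outside }E.\end{cases}
\]
This function vanishes outside $\Omega_\delta$. Since $g\ge\delta_0$ in $E$, we have
\begin{equation}\label{onE}
W=(\la-H)g-\la\delta-(\tilde g-Hg)\ge3\ve-(\tilde g-Hg)\qquad\text{in }E.
\end{equation}
It follows that
\begin{equation}\label{low}
\psi\ge-(G_{\x'}-HG_\x)_+\qquad\text{everywhere}.
\end{equation}
On the boundary of $E$ relative to $\Hs\times[\tau_0,s)$ we have $\tilde g=Hg$, and so $W\ge3\ve$ by \eqref{onE}. The two expressions for $\psi$ therefore coincide in a neighbourhood of this boundary. Thus $\psi$ is smooth for $\tau_0\le\tau<s$, and there $\La^\star\psi\ge0$ by \eqref{mass} and \eqref{convex}. The same is true for $s\le\tau<t$, where $\psi=h\Phi_\ve(\la(g-\delta))$. By Lemma \ref{L:mono}, the function $J$ is nondecreasing on each of the intervals $[\tau_0,s)$ and $[s,t)$.

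We now compute its limits at the right endpoints. In doing so we may replace $u$ by a continuous function with compact support which agrees with it on $\Omega_\delta$. For $s\le\tau<t$ the function $\psi-\la G_\x$ is bounded, and as $\tau\to t^-$ it tends to $0$ at every $\eta\ne(X,z)$. By dominated convergence and Lemma \ref{L:gauss},
\begin{equation}\label{top}
J(t^-)=\la\,u(\x).
\end{equation}
For $\tau_0\le\tau<s$ consider $\psi+G_{\x'}$. In $E$ it equals $h(\la(g-\delta)-\ve)$, and outside $E$ it lies between $0$ and $(\la+H)G_\x$. Hence it is bounded. If $\eta\ne(Y,\zeta)$, then $G_{\x'}(\eta,\tau)\to0$ as $\tau\to s^-$. Therefore $(\eta,\tau)$ eventually lies outside $E$, and $(\psi+G_{\x'})(\eta,\tau)\to\psi(\eta,s)$. We infer in the same way that
\[
J(s^-)=J(s)-u(\x').
\]
Consequently $J(\tau_0)\le J(s)-u(\x')\le\la u(\x)-u(\x')$. We bound $J(\tau_0)$ from below by \eqref{low}, and let $\la$ decrease to $H/(1-\delta/\delta_0)$.
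\end{proof}

The number $H$ in \eqref{key} is arbitrary. In the next section we choose it so that the integral vanishes. If instead we let $H\to0$, we obtain a theorem of Widder type. Theorems of this kind are known for Kolmogorov equations \cite{Po} and for Bessel heat equations \cite{CH,MNS}.

\begin{corollary}\label{C:widder}
Let $0<T\le\infty$, and let $u\ge0$ be a solution in $\Hs\times(0,T)$. There exists a Radon measure $\mu\ge0$ on $\Hs$ such that
\begin{equation}\label{rep}
u(\x)=\int_\Hs G_\x(\eta,0)\,d\mu(\eta),\qquad\x\in\Hs\times(0,T).
\end{equation}
Moreover $u$ is of class $C^1$, and \eqref{rep} can be differentiated under the integral sign.
\end{corollary}

\begin{proof}
Let $0<\tau_0<t<T$. We apply Lemma \ref{L:mono} to $\psi=h\Phi_\ve(G_\x/h-\ve)$, for which $J(t^-)=u(\x)$ as in \eqref{top}. Letting $\ve\to0$ we find $\int(G_\x u)(\cdot,\tau_0)d\omega\le u(\x)$. If in \eqref{key} we let first $\delta\to0$ and then $H\to0$, we obtain the opposite inequality at $\x'$. Since the points are arbitrary,
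\begin{equation}\label{reptau}
u(\x)=\int_\Hs G_\x(\cdot,\tau)\,d\mu_\tau,\qquad\mu_\tau=u(\cdot,\tau)\,\omega,\qquad0<\tau<t<T .
\end{equation}
In particular the measures $\mu_\tau$ stay locally bounded as $\tau\to0$, and along a sequence they converge vaguely to some $\mu$. Given $\x'$, choose $\x$ with $s<t<T$. By Lemma \ref{L:gauss}(ii) and \eqref{reptau}, for $R\ge R_0$,
\[
\int_{|\eta|\ge R}G_{\x'}(\cdot,\tau)\,d\mu_\tau\le e^{-c_0R^2}u(\x).
\]
Since $G_{\x'}(\cdot,\tau)\to G_{\x'}(\cdot,0)$ locally uniformly, we can pass to the limit and obtain \eqref{rep} at $\x'$. Finally, $y$ is bounded, and so the first derivatives of $G_{\x'}(\eta,0)$ in $\x'$ are at most $C(1+|\eta|^2)G_{\x'}(\eta,0)$ in absolute value. By Lemma \ref{L:gauss} this is dominated by the $\mu$-integrable function $C'G_\x(\eta,0)$, locally uniformly in $\x'$.
\end{proof}

\section{The optimal Harnack inequality for the extended equation}\label{sec4}

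The proof of \eqref{GTh} in \cite{GTfi} follows the method of Li and Yau \cite{LY}, and the Bessel function enters it only through the bound $y<1$. In this section we use the full product \eqref{prod}, which shows that the logarithm of the quotient of two Bessel kernels is either decreasing or concave as a function of $\xi^2$.

\subsection{The best constant and its extremals}
We abbreviate
\[
\alpha=\frac\zeta{2s},\qquad\beta=\frac z{2t},\qquad\rho=\frac{t-s}{4st},\qquad F(\xi)=\log\frac{\Lambda(\alpha\xi)}{\Lambda(\beta\xi)}-\rho\,\xi^2 .
\]

\begin{lemma}\label{L:ratio}
The maximum of $G_{\x'}(\cdot,0)/G_\x(\cdot,0)$ on $\Hs$ equals $\Ha$, and it is attained at a single point $\eta_*=(Z_*,\xi_*)$. Here
\[
Z_*=e^{sB}Y+\Sigma(s)\big(\Sigma(t)-\Sigma(s)\big)^{-1}(e^{sB}Y-e^{tB}X).
\]
If
\begin{equation}\label{regime}
\frac{\zeta^2}{s^2}-\frac{z^2}{t^2}\le2(a+1)\Big(\frac1s-\frac1t\Big),
\end{equation}
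then $\xi_*=0$ and $\Ea=\frac{z^2}{4t}-\frac{\zeta^2}{4s}$. Otherwise, $\xi_*$ is the only positive root of $\alpha y(\alpha\xi)-\beta y(\beta\xi)=2\rho\xi$.
\end{lemma}

\begin{proof}
The quotient is the product of a function of $Z$ and a function of $\xi$. The former is
\[
\frac{V(t)}{V(s)}\exp\Big(\frac14|Z-e^{tB}X|^2_{\Sigma(t)}-\frac14|Z-e^{sB}Y|^2_{\Sigma(s)}\Big).
\]
By \eqref{add} we have $D=\Sigma(t)-\Sigma(s)=e^{sB}\Sigma(t-s)e^{sB^\star}>0$, so the exponent is strictly concave. With $v=D^{-1}(e^{sB}Y-e^{tB}X)$ we have $Z_*-e^{sB}Y=\Sigma(s)v$ and $Z_*-e^{tB}X=\Sigma(t)v$. Hence the gradient of the exponent vanishes at $Z_*$, where its value is
\[
\frac14\langle Dv,v\rangle=\frac14|Y-e^{(t-s)B}X|^2_{\Sigma(t-s)}.
\]
The maximum of the first factor is thus $\HK$.

By \eqref{pa} the second factor is $(t/s)^{\frac{a+1}2}\exp\big(\frac{z^2}{4t}-\frac{\zeta^2}{4s}+F(\xi)\big)$. From \eqref{prod} we obtain for $x\ge0$
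\[
\frac d{dx}F(\sqrt x)=\sum_{k\ge1}\frac{(\alpha^2-\beta^2)\,j_k^2}{(j_k^2+\alpha^2x)(j_k^2+\beta^2x)}-\rho .
\]
If $\alpha\le\beta$, this is negative. If $\alpha>\beta$, it decreases strictly from $\frac{\alpha^2-\beta^2}{2(a+1)}-\rho$ to $-\rho$. In either case $F$ has exactly one maximum point. This point is $0$ if $\alpha^2-\beta^2\le2(a+1)\rho$, which is \eqref{regime}, and otherwise it is the only positive zero of $F'$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Optimal Harnack inequality]\label{T:main}
Let $a>-1$ and $0<T\le\infty$, and let $u\ge0$ be a solution in $\Hs\times(0,T)$. For all $X,Y\in\RN$, $z,\zeta\ge0$ and $0<s<t<T$ one has
\begin{equation}\label{main}
u(Y,\zeta,s)\le\frac{V(t)}{V(s)}\Big(\frac ts\Big)^{\frac{a+1}2}\exp\Big(\frac14|Y-e^{(t-s)B}X|^2_{\Sigma(t-s)}+\Ea\Big)\,u(X,z,t),
\end{equation}
with $\Ea$ as in \eqref{Ea}. At a given pair of points, equality holds if and only if $u$ is a nonnegative multiple of the Neumann fundamental solution with pole at $(Z_*,\xi_*,0)$.
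\end{theorem}

\begin{proof}
Corollary \ref{C:widder} gives
\[
\Ha u(\x)-u(\x')=\int_\Hs\big(\Ha G_\x(\eta,0)-G_{\x'}(\eta,0)\big)\,d\mu(\eta).
\]
By Lemma \ref{L:ratio} the integrand vanishes at $\eta_*$ and is positive elsewhere. The integral is thus nonnegative, and it is zero exactly when $\mu$ is concentrated at $\eta_*$.
\end{proof}

\begin{remark}\label{R:compare}
To compare \eqref{main} with \eqref{GTh} we use the identity
\[
\frac{z^2}{4t}-\frac{\zeta^2}{4s}+\frac{(\alpha-\beta)^2}{4\rho}=\frac{(z-\zeta)^2}{4(t-s)}.
\]
It shows that $\Ha$ is the constant in \eqref{GTh} multiplied by $\exp\big(\max F-\frac{(\alpha-\beta)^2}{4\rho}\big)$.

Let $a\ge0$. If $\alpha\le\beta$, then $\max F=0$. If $\alpha>\beta$, then $F(0)=0$, and $y<1$ gives $F(\xi)<(\alpha-\beta)\xi-\rho\xi^2\le\frac{(\alpha-\beta)^2}{4\rho}$ for $\xi>0$. Hence \eqref{main} is strictly stronger than \eqref{GTh} whenever $\zeta/s\ne z/t$. For instance, when $\zeta=0$ the exponent $\frac{z^2}{4(t-s)}$ is replaced by $\frac{z^2}{4t}$.

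Let $-1<a<0$ and $z=0$. By \eqref{asy},
\[
\exp\Big(F\Big(\frac\alpha{2\rho}\Big)-\frac{\alpha^2}{4\rho}\Big)\ge c\Big(1+\frac{\alpha^2}{2\rho}\Big)^{\frac{|a|}2}\longrightarrow\infty\qquad\text{as }\zeta\to\infty .
\]
Thus \eqref{GTh} is false, and it remains so if its right-hand side is multiplied by any function of $s$ and $t$.
\end{remark}

\subsection{Solutions in bounded cylinders}
For $R>0$ and $0<T<\infty$ we let $\mathscr O_{R,T}=\{\eta\in\Hs\mid|\eta|<R\}\times(0,T)$. In the next theorem nothing is assumed about the behaviour of $u$ near $|\eta|=R$ or near the initial time.

\begin{theorem}[Localised Harnack inequality]\label{T:local}
Let $a>-1$, and let $\mathscr C$ be a compact set of pairs $(\x',\x)$ with $0<s<t<T$. There exist $R_1,c_1>0$ such that, for $R\ge R_1$, every solution $u\ge0$ in $\mathscr O_{R,T}$ satisfies
\begin{equation}\label{local}
u(\x')\le\big(1+e^{-c_1R^2}\big)\Ha\,u(\x),\qquad(\x',\x)\in\mathscr C .
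\end{equation}
The numbers $R_1,c_1$ are uniform when $B$ varies in a compact set of matrices satisfying \eqref{Kt}. Conversely, for each pair there is $C_1>0$ such that, for all large $R$, some positive solution in $\mathscr O_{R,T}$ satisfies $u(\x')\ge(1+e^{-C_1R^2})\Ha u(\x)$.
\end{theorem}

\begin{proof}
Replacing $u$ by $u(\eta,\tau+\ve)$, and letting $\ve\to0$ at the end, we may assume that $u$ is a nonnegative solution in a neighbourhood of $\{|\eta|<R\}\times[0,t]$. We use Proposition \ref{P:key} with $\tau_0=0$ and $H=\Ha$. By Lemma \ref{L:ratio} the integral in \eqref{key} vanishes. The same lemma and \eqref{mass} give $\Ha\ge1$. Hence $E\subset\{|\eta|\le R_0\}$ by Lemma \ref{L:gauss}(ii), and by (iii) we have $\delta_0\ge c_0/b$, where $b=e^{T|\tr B|}$.

We choose $\delta=2be^{-c_0R^2}$. For large $R$ we have $\delta<\delta_0$, and Lemma \ref{L:gauss}(i) gives $\Omega_\delta\subset\{|\eta|<R\}\times[0,t]$. Thus \eqref{key} yields
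\[
u(\x')\le\Big(1-\frac{2b^2}{c_0}e^{-c_0R^2}\Big)^{-1}\Ha u(\x).
\]
This implies \eqref{local}, with $c_1=c_0/2$, if $R_1$ is large enough.

For the converse let $\xi_R=2M_aR>\xi_*$ and $\eta_R=(Z_*,\xi_R)$. Consider the solution
\[
u(\x)=G_\x(\eta_*,0)-G_\x(\eta_R,0)=G_\x(\eta_*,0)\big(1-A(\x)\big),\qquad A(\x)=\frac{p^{(a)}(z,\xi_R,t)}{p^{(a)}(z,\xi_*,t)}.
\]
By \eqref{pa} we have $\p_\xi\log p^{(a)}\le(M_az-\xi)/2t$. Therefore, whenever $z<R$,
\[
\log A(\x)\le\frac{\xi_R-\xi_*}{2t}\Big(M_az-\frac{\xi_R+\xi_*}2\Big)<0,
\]
and so $u>0$ in $\mathscr O_{R,T}$. At the given pair, and for large $R$, we have $A(\x)\ge2e^{-C_1R^2}$ because $\Lambda\ge1$. Also, by Lemma \ref{L:gauss}(ii),
\[
\frac{A(\x')}{A(\x)}=\frac{G_{\x'}(\eta_R,0)}{\Ha G_\x(\eta_R,0)}\le\frac12 .
\]
We conclude that $\dfrac{u(\x')}{u(\x)}=\Ha\dfrac{1-A(\x')}{1-A(\x)}\ge\Ha\Big(1+\dfrac{A(\x)}2\Big)$.
\end{proof}

\subsection{Scale invariance}\label{SS:scale}
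By \cite{LP}, condition \eqref{Kt} holds if and only if, in suitable linear coordinates $\RN=\R^{n_0}\times\dots\times\R^{n_k}$, one has $Q=\operatorname{diag}(Q_0,0,\dots,0)$ with $Q_0>0$, and the blocks of $B$ satisfy $B_{ij}=0$ for $i>j+1$ and $\operatorname{rank}B_{j,j-1}=n_j$. We use such coordinates, and set $D_r=\operatorname{diag}(rI_{n_0},r^3I_{n_1},\dots,r^{2k+1}I_{n_k})$. Given $(X_0,t_0)\in\R^{N+1}$, we let
\[
\mathscr T_r(X,z,t)=(e^{-r^2tB}X_0+D_rX,\ rz,\ t_0+r^2t),
\]
and we introduce the cylinders $\mathscr Q_r=\mathscr T_r(\mathscr O_{R,5})$,
\[
\mathscr Q^-_r=\mathscr T_r\big(\{|\eta|\le1\}\times[1,2]\big),\qquad\mathscr Q^+_r=\mathscr T_r\big(\{|\eta|\le1\}\times[3,4]\big).
\]

\begin{corollary}\label{C:scale}
Let $a>-1$ and $r_0>0$. There exist $R,C>1$, depending only on $a,Q,B,r_0$, such that for all $(X_0,t_0)$ and $0<r\le r_0$, every solution $u\ge0$ in $\mathscr Q_r$ satisfies
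\[
\sup_{\mathscr Q_r^-}u\le C\inf_{\mathscr Q_r^+}u .
\]
If $B_{ij}=0$ for $i\le j$, the constants do not depend on $r_0$.
\end{corollary}

\begin{proof}
By a change of variables, $u\circ\mathscr T_r$ is a solution in $\mathscr O_{R,5}$ for the matrices $Q$ and $B_r=r^2D_r^{-1}BD_r$. The blocks of $B_r$ are $r^{2(1+j-i)}B_{ij}$. Thus $B_r$ extends continuously to $r=0$, and its blocks $B_{j,j-1}$ do not depend on $r$. It follows that $\{B_r\mid0\le r\le r_0\}$ is a compact set of matrices satisfying \eqref{Kt}, which reduces to $\{B\}$ in the last case of the statement. We apply Theorem \ref{T:local} to the pairs in $(\{|\eta|\le1\}\times[1,2])\times(\{|\eta|\le1\}\times[3,4])$. On this set $\Ha$ is bounded uniformly in $r$, since $\HK$ is continuous in all its arguments, including $B$, and $\Ea\le\frac{z^2}{4t}+\frac{M_a^2\alpha^2}{4\rho}$.
\end{proof}

\section{Inequalities of Li-Yau type in the range $a>-1$}\label{sec5}

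Given a positive solution $u$ in $\Hs\times(0,T)$, we set $v=\log u$ and
\[
\mathscr D=\p_tv-\langle BX,\nabla_Xv\rangle-\langle Q\nabla_Xv,\nabla_Xv\rangle+\frac{V'(t)}{V(t)}+\frac{a+1}{2t}.
\]
The Li-Yau inequality in \cite[Proposition 5.3]{GTfi} bounds $(\p_zv)^2$ by $\mathscr D$ when $a\ge0$. In this section we find its substitutes for every $a>-1$. As in \cite{G,GTfi}, we compute on the kernel and then average.

Let $\ell(z,t)=\log p^{(a)}(z,\xi,t)$, $w=z\xi/2t$ and $y=y(w)$. By \eqref{pa},
\begin{equation}\label{ell}
\ell_z=\frac{\xi y-z}{2t},\qquad\ell_t+\frac{a+1}{2t}=\frac{z^2+\xi^2-2z\xi y}{4t^2}.
\end{equation}
Next let $m=\log p(X,Z,t)$. From \eqref{p} we find $\tr(Q\nabla^2_Xm)=-\frac12\tr(\Sigma'\Sigma^{-1})=-V'/V$. The equation $\K p=0$ thus gives the identity, already used in \cite{CPP,GTfi},
\[
\p_tm-\langle BX,\nabla_Xm\rangle+\frac{V'}V=\langle Q\nabla_Xm,\nabla_Xm\rangle .
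\]
We denote by $\mathbb E$ the mean with respect to the probability measure $u(\x)^{-1}G_\x(\eta,0)\,d\mu(\eta)$. By Corollary \ref{C:widder}, each first derivative of $v$ is the mean of the same derivative of $m+\ell$. Jensen's inequality for the quadratic form of $Q$ now yields
\begin{equation}\label{mean}
\p_zv=\mathbb E[\ell_z],\qquad\mathscr D\ge\mathbb E\Big[\ell_t+\frac{a+1}{2t}\Big],
\end{equation}
with equality if $\mu$ is a Dirac mass.

\begin{proposition}[Nonlinear Li-Yau inequality]\label{P:LY}
Let $a>-1$, and let $u>0$ be a solution in $\Hs\times(0,T)$. Then $\mathscr N=\mathscr D+\frac zt\p_zv+\frac{z^2}{4t^2}$ is nonnegative, and
\begin{equation}\label{NLY}
0\le\p_zv+\frac z{2t}\le\sqrt{\mathscr N}\;y\big(z\sqrt{\mathscr N}\big).
\end{equation}
The second inequality is an identity for every fundamental solution with pole in $\Hs\times\{0\}$.
\end{proposition}

\begin{proof}
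Let $x=\xi^2/4t^2$ and $\Psi(x)=\sqrt x\,y(z\sqrt x)$. From \eqref{ell} and \eqref{mean} we obtain $\mathscr N\ge\mathbb E[x]$ and $\p_zv+\frac z{2t}=\mathbb E[\Psi(x)]$. By \eqref{y}, the function $\Psi(x)=\sum_k2zx/(z^2x+j_k^2)$ is nonnegative, nondecreasing and concave. Hence $0\le\mathbb E[\Psi(x)]\le\Psi(\mathbb E[x])\le\Psi(\mathscr N)$. The last two inequalities are equalities for a Dirac mass.
\end{proof}

When $a\ge0$, replacing $y$ by $1$ in \eqref{NLY} and squaring gives back $(\p_zv)^2\le\mathscr D$. We next determine all the estimates which have this simpler shape. For $\theta\ge M_a^2$ we define
\begin{equation}\label{kappa}
\kappa_a(\theta)=\sup_{w>0}\frac w\theta\Big((\theta-1)y(w)-\sqrt{(\theta-1)(\theta-y(w)^2)}\Big).
\end{equation}

\begin{theorem}\label{T:gauss}
Let $a>-1$, $\theta>0$ and $\kappa\in\R$. The following are equivalent:
\begin{itemize}
\item[(i)] every positive solution in $\Hs\times(0,T)$ satisfies $\theta^{-1}(\p_zv)^2\le\mathscr D+\kappa/t$;
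\item[(ii)] every nonnegative solution in $\Hs\times(0,T)$ satisfies, at all pairs of points,
\[
u(\x')\le\HK\Big(\frac ts\Big)^{\frac{a+1}2+\kappa}\exp\Big(\theta\,\frac{(z-\zeta)^2}{4(t-s)}\Big)u(\x);
\]
\item[(iii)] $\theta\ge M_a^2$ and $\kappa\ge\kappa_a(\theta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma=\frac{a+1}2+\kappa$. We show that each statement is equivalent to
\begin{equation}\label{kerLY}
\theta^{-1}\ell_z^2-\ell_t\le\frac\gamma t\qquad\text{for all }z,\xi\ge0,\ 0<t<T .
\end{equation}
Statement (i) reduces to \eqref{kerLY} when $\mu$ is a Dirac mass. In general it follows from \eqref{kerLY} by \eqref{mean} and $(\mathbb E[\ell_z])^2\le\mathbb E[\ell_z^2]$.

By Theorem \ref{T:main} and Lemma \ref{L:ratio}, statement (ii) holds if and only if, for all $\xi\ge0$ and all pairs,
\begin{equation}\label{kerH}
\ell(\zeta,s)-\ell(z,t)\le\gamma\log\frac ts+\theta\,\frac{(z-\zeta)^2}{4(t-s)}.
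\end{equation}
Let $b=\frac{z-\zeta}{t-s}$. From \eqref{kerLY} we obtain $-\ell_t-b\ell_z\le\gamma/t+\theta b^2/4$ everywhere, and integration along the segment from $(\zeta,s)$ to $(z,t)$ gives \eqref{kerH}. Conversely, for $z>0$ and $b\in\R$, we take $\zeta=z-b(t-s)$ in \eqref{kerH}, divide by $t-s$ and let $s\to t$. We recover the same differential inequality, and the choice $b=-2\ell_z/\theta$ gives \eqref{kerLY}. The case $z=0$ follows by continuity.

Finally, for $z,\xi>0$ let $q=z/\xi$. From \eqref{ell},
\[
t\big(\theta^{-1}\ell_z^2-\ell_t\big)-\frac{a+1}2=\frac w\theta\Big((\theta-1)y-\frac{(\theta-1)q}2-\frac{\theta-y^2}{2q}\Big).
\]
For fixed $t$, the variables $w$ and $q$ range independently over $(0,\infty)$. The right-hand side is bounded above in $q$ if and only if $\theta\ge1$ and $\theta\ge y(w)^2$. This holds for all $w$ exactly when $\theta\ge M_a^2$. In that case the supremum in $q$ is the expression in \eqref{kappa}. Hence \eqref{kerLY} is equivalent to (iii).
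\end{proof}

For $a\ge0$ the choice $\theta=1$, $\kappa=0$ gives \eqref{GTh}. For $a<0$ the coefficient $\theta$ cannot be taken arbitrarily close to $1$, however large $\kappa$ is. The following explicit inequality reduces to \eqref{GTh} as $a\to0^-$.

\begin{corollary}\label{C:explicit}
Let $-1<a<0$. Then $1<M_a^2\le\frac1{1+a}$, and $\frac{|a|}2\le\kappa_a(\theta)\le2|a|$ for every $\theta\ge M_a^2$. In particular, every solution $u\ge0$ in $\Hs\times(0,T)$ satisfies
\[
u(\x')\le\HK\Big(\frac ts\Big)^{\frac{a+1}2+2|a|}\exp\Big(\frac{(z-\zeta)^2}{4(1+a)(t-s)}\Big)u(\x).
\]
\end{corollary}

\begin{proof}
By \eqref{asy} the function $y$ attains its maximum $M_a>1$ at some $w>0$. Since $y(w)/w\le1/(1+a)$ by \eqref{prod} and \eqref{y}, the equation $y'(w)=0$ gives $M_a^2=1+|a|y(w)/w\le1/(1+a)$.

The expression in \eqref{kappa} can be written as
\[
\frac{w(\theta-1)(y^2-1)}{(\theta-1)y+\sqrt{(\theta-1)(\theta-y^2)}}.
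\]
It tends to $|a|/2$ as $w\to\infty$, and it does not exceed the positive part of $\Theta(w)=w(y-1/y)$. We have $\Theta(0^+)=-(1+a)$ and $\Theta(\infty)=|a|$. By \eqref{y}, $wy'=y(|a|-\Theta)$, and thus $\Theta'=(y-1/y)+(y+1/y)(|a|-\Theta)$. At a critical point we find
\[
\Theta=|a|+\frac{y^2-1}{y^2+1}\le|a|+\frac{|a|}{2-|a|}\le2|a| .
\]
Hence $\Theta\le2|a|$ everywhere, and the conclusion follows from Theorem \ref{T:gauss}.
\end{proof}

\section{Harnack inequalities for the fractional powers of $\K$}\label{sec6}

The idea of deducing a nonlocal Harnack inequality from a local one for the extension is due to Caffarelli and Silvestre \cite{CS}. It has been carried out for the fractional heat operator in \cite{ST}, and for a class of symmetric generators in \cite{BGMN}. For the fractional powers of Kolmogorov's operator it was done in \cite{Ny}, in an $L^2$ setting and under energy and conormal hypotheses on the extension. In this section we treat bounded continuous solutions for the whole class \eqref{K0}. Since Definition \ref{D:sol} involves no derivative of $u$, we need no hypothesis on the extension.

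Let $0<\sigma<1$ and $a=1-2\sigma$, and let $f$ be bounded and continuous in $\RN\times(-\infty,T)$. Following \cite{GT} we set $P^\K_\tau f(X,t)=\int_{\RN}p(X,Z,\tau)f(Z,t-\tau)\,dZ$ and
\begin{equation}\label{Ks}
(-\K)^\sigma f=-\frac\sigma{\Gamma(1-\sigma)}\int_0^\infty\tau^{-1-\sigma}\big[P^\K_\tau f-f\big]\,d\tau .
\end{equation}
We understand \eqref{Ks} in the sense of distributions, as follows. For $\vf\in C_0^\infty(\RN\times(-\infty,T))$ the function $F_\vf(\tau)=\iint\vf\,P_\tau^\K f\,dXdt$ is bounded and continuous on $[0,\infty)$. After the substitution $t\mapsto t+\tau$, the equation $\p_\tau p=\sA p$ gives $F_\vf'=F_{\K^\star\vf}$. Hence $F_\vf$ is Lipschitz, and the integral
\begin{equation}\label{weak}
\int_0^\infty\tau^{-1-\sigma}\big[F_\vf(\tau)-F_\vf(0)\big]\,d\tau
\end{equation}
converges absolutely. We say that $(-\K)^\sigma f=0$ in an open set $\Omega$ if \eqref{weak} vanishes for all $\vf\in C_0^\infty(\Omega)$. The extension of $f$ constructed in \cite{GT} is
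\[
U(X,z,t)=\int_0^\infty k(z,\tau)P^\K_\tau f(X,t)\,d\tau,\qquad k(z,\tau)=\frac{z^{2\sigma}e^{-\frac{z^2}{4\tau}}}{4^\sigma\Gamma(\sigma)\,\tau^{1+\sigma}}.
\]

\begin{lemma}\label{L:ext}
The function $U$ is continuous up to $z=0$, where it equals $f$. If $(-\K)^\sigma f=0$ in $\Omega$, then $U$ is a solution in $\{(X,z,t)\mid(X,t)\in\Omega,\ z\ge0\}$.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence from
\[
U=\frac1{\Gamma(\sigma)}\int_0^\infty x^{\sigma-1}e^{-x}P^\K_{z^2/4x}f\,dx .
\]
For $\vf\in C_0^\infty(\Omega)$ let $U_\vf(z)=\iint U\vf\,dXdt=\int_0^\infty kF_\vf\,d\tau$. Since $\Ba k=\p_\tau k$, an integration by parts in $\tau$ gives $\Ba U_\vf=-U_{\K^\star\vf}$ for $z>0$. Since $\int_0^\infty k\,d\tau=1$, we also have
\[
z^aU_\vf'(z)=\frac1{4^\sigma\Gamma(\sigma)}\int_0^\infty\Big(2\sigma-\frac{z^2}{2\tau}\Big)e^{-\frac{z^2}{4\tau}}\,\frac{F_\vf(\tau)-F_\vf(0)}{\tau^{1+\sigma}}\,d\tau .
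\]
As $z\to0^+$ this tends to a multiple of \eqref{weak}, that is, to $0$. Therefore, for every even $\chi\in C_0^\infty(\R)$,
\[
\iint U\La^\star(\vf\chi)\,d\omega dt=\int_0^\infty\big(U_\vf\,\Ba\chi-\chi\,\Ba U_\vf\big)z^adz=\lim_{z\to0^+}z^a\big(\chi U_\vf'-\chi'U_\vf\big)=0 .
\]
Any test function $\psi$ is a $C^2$ limit of finite sums of such products, supported in a fixed compact set. Since $|\Ba\psi|\le(1+|a|)\sup|\p_{zz}\psi|$ for even functions, the proof is complete.
\end{proof}

\begin{theorem}\label{T:nonlocal}
Let $0<\sigma<1$, and let $f\ge0$ be bounded and continuous in $\RN\times(-\infty,T)$.
\begin{itemize}
\item[(i)] If $(-\K)^\sigma f=0$ in $\RN\times(0,T)$, then for $X,Y\in\RN$ and $0<s<t<T$,
\begin{equation}\label{nl}
f(Y,s)\le\Big(\frac ts\Big)^{1-\sigma}\HK\,f(X,t).
\end{equation}
At no pair of points can the constant be lowered.
\item[(ii)] If the equation holds only in $\{|X|<R\}\times(0,T)$, then on a compact set of pairs \eqref{nl} holds with the additional factor $1+e^{-c_1R^2}$, provided that $R\ge R_1$. Here $R_1,c_1$ are as in Theorem \ref{T:local}.
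\item[(iii)] In the notation of Corollary \ref{C:scale}, let $0<r\le r_0$ and $t_0+5r^2\le T$. If $(-\K)^\sigma f=0$ in $\mathscr Q_r\cap\{z=0\}$, then
\[
\sup_{\mathscr Q_r^-\cap\{z=0\}}f\le C\inf_{\mathscr Q_r^+\cap\{z=0\}}f .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We have $U\ge0$ and $\frac{a+1}2=1-\sigma$, and $\Ea=0$ when $z=\zeta=0$. In view of Lemma \ref{L:ext}, the three inequalities follow from Theorem \ref{T:main}, Theorem \ref{T:local} and Corollary \ref{C:scale} respectively.

It remains to prove the optimality in (i). Given the two points, let $Z_*$ be as in Lemma \ref{L:ratio}. Choose $0\le\chi_\ve\in C_0^\infty(-\ve,0)$ with integral one, and set
\[
b_\ve(t)=\int_0^\infty r^{\sigma-1}\chi_\ve(t-r)\,dr,\qquad f_\ve(X,t)=b_\ve(t)\,p(X,Z_*,t+2\ve),
\]
with $f_\ve=0$ for $t\le-\ve$. This function is nonnegative, bounded and continuous. For $t>0$ the Chapman-Kolmogorov equation gives $P_\tau^\K f_\ve(X,t)=b_\ve(t-\tau)\,p(X,Z_*,t+2\ve)$. An integration by parts and Euler's beta integral yield
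\[
\sigma\int_0^\infty\frac{b_\ve(t)-b_\ve(t-\tau)}{\tau^{1+\sigma}}\,d\tau=\frac d{dt}\int_0^\infty\tau^{-\sigma}b_\ve(t-\tau)\,d\tau=\Gamma(\sigma)\Gamma(1-\sigma)\chi_\ve(t).
\]
Hence $(-\K)^\sigma f_\ve=0$ for $t>0$. As $\ve\to0$ we have $f_\ve(X,t)\to t^{\sigma-1}p(X,Z_*,t)$ for $t>0$. By the proof of Lemma \ref{L:ratio}, the quotient $f_\ve(Y,s)/f_\ve(X,t)$ tends to the constant in \eqref{nl}.
\end{proof}

\begin{remark}
The constant in \eqref{nl} is the one which \cite[Theorem 5.4]{GTfi} gives on $\{z=0\}$ for compactly supported data. The extension of a solution of $(-\K)^\sigma f=0$ need not be of that form, and in (ii) and (iii) it satisfies the Neumann condition only on a bounded part of the boundary. When $f$ does not depend on $t$, formula \eqref{Ks} defines $(-\sA)^\sigma f$, so Theorem \ref{T:nonlocal} applies to that operator as well. No assumption on the sign of $\tr B$ has been used.
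\end{remark}

\end{document}
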